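# Optimal gain of squeezing via displaced photon subtractions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how far the squeezing of one single-mode squeezed vacuum (SMSV) state can be increased by passive optics, laser light and photon counting. Without laser light the gain stays below 3.54 dB, however many photons are subtracted. With it the gain is unbounded at every input squeezing, even for one beam splitter (BS) and one photon-number resolving (PNR) detector. If $k$ photons are registered by a fixed number $M$ of detectors, the best possible noise reduction factor is of order $k^{M/(M+2)}$. We give circuits that reach this order and prove that no circuit of this class exceeds it. The largest possible order is linear in $k$, and a number of detectors logarithmic in $k$ is necessary and sufficient to attain it. These bounds hold at any nonzero detector efficiency.

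## 1. Introduction

Light with quadrature noise below the vacuum level is a basic resource of interferometry and continuous variable quantum information [1,2]. Where strong squeezing is hard to generate, one may try to distill it from a weaker source. Passive optics with homodyne conditioning cannot do this for Gaussian states [3], so a non-Gaussian step such as photon counting is needed.

Two-photon subtraction was shown experimentally to enhance squeezing in [4]. Podoshvedov, Podoshvedov and Kulik [5] analyzed subtraction of 2, 4 and 6 photons on an arbitrary BS. They found a gain for inputs below about 5 dB, with a largest value of 3.119 dB. Displacing the two subtractions gives about 2.6 dB at any input squeezing [4,6]. Larger gains follow from Gaussification of many copies [4,6], and other routes use photon catalysis [7] or noiseless amplification [8].

Two further lines of work are relevant. Repeated displaced subtractions, with one detection stage per photon, can prepare any finite Fock superposition up to squeezing [9]. The quadrature noise of such superpositions was studied in [10,11]. At the other extreme, a single displaced PNR detector can herald cubic phase-like states [12], and single-detector circuits were classified in [13,14]. To our knowledge, the best gain available from a given number of photons and detectors has not been determined.

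Here we find its order of growth for every fixed number of detectors, using one copy of the SMSV state and no other nonclassical input. The main result is given in equations (6) and (7), and the proofs are in the Appendices.

## 2. Photon subtraction with and without displacement

We write

$$|\xi)=e^{\xi a^{\dagger2}/2}|0\rangle,\qquad |SMSV\rangle=(\cosh s)^{-1/2}\,|\tanh s),\qquad s>0. \tag{1}$$

The quadratures $X_\theta=ae^{-i\theta}+a^\dagger e^{i\theta}$ have unit vacuum variance. The input has variance $e^{-2s}$ in $X=X_{\pi/2}$.

The input enters an arbitrary passive interferometer whose other ports carry vacuum or coherent states. One output mode is kept, and the others are measured by PNR detectors or discarded. Displacements and feed-forward are allowed. If $V$ is the least quadrature variance of the heralded state, the gain is

$$G=e^{-2s}/V,\qquad g=10\lg G\ \ \text{dB}. \tag{2}$$

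Let $G(k,M)$ be the supremum of $G$ over all circuits and outcomes in which at most $k$ photons are registered and at most $M$ detectors fire.

Appendix A shows that the heralded state is, up to a displacement and a phase rotation, a mixture of states

$$|\psi\rangle\propto Q(a)e^{\mu a}|\xi),\qquad Q(\alpha)=\prod_{j=1}^M(\alpha-r_j)^{k_j},\qquad \xi=T\tanh s. \tag{3}$$

Here $k_j$ is the count of detector $j$, and $T$ is the transmittance from the input to the kept mode. The complex numbers $r_j$ and $\mu$ are set by the displacements, and every state (3) with $0<T<1$ can be heralded. Thus the photon number is the degree of $Q$, and the detector number is the number of its distinct roots.

Plain subtraction, as in [5], is the case $Q=\alpha^k$, $\mu=0$. Appendix D proves that for all $k$, $s$ and $T$

$$G<\frac1{1-2W_0(1/e)}\approx2.257,\qquad\text{or about }3.535\ \text{dB}, \tag{4}$$

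where $W_0$ is the Lambert function. The bound is approached as $k\to\infty$ and $s\to0$. It corresponds to the least variance of an even cat state, whose squeezing was studied in [15]. So additional undisplaced subtractions can improve the record of [5] by at most 0.42 dB.

The opposite case is one detector per photon, where $Q$ is arbitrary [9]. A Gauss quadrature argument of classical type (Appendix D, compare [10]) gives, for every $s>0$,

$$G(k,k)=\frac4{\Delta_{k+2}^2}<\frac{4k+10}{\pi^2}. \tag{5}$$

Here $\Delta_n$ is the smallest gap between adjacent zeros of the probabilists' Hermite polynomial $He_n$. The case $k=2$ recovers the value found in [4,6].

| $k$ | 2 | 3 | 4 | 6 | 10 |
|---|---|---|---|---|---|
| Plain subtraction at its best input [5], dB | 2.551 | – | 2.952 | 3.119 | – |
| Equation (5), any input, dB | 2.592 | 3.378 | 4.198 | 5.367 | 7.044 |

**Table 1.** Gain of plain subtraction and the optimum for $k$ detectors.

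## 3. Sharing the subtracted photons among few detectors

The main result covers the range between these two cases.

**Theorem.** *There are absolute constants $c,C>0$ such that, for all $s>0$ and $1\le M\le k$,*

$$\frac{1-e^{-2s}}{32}\left\lfloor \frac kM\right\rfloor^{M/(M+2)}\le G(k,M)\le C\,k^{M/(M+2)}. \tag{6}$$

*Moreover,*

$$G(k,M)\ge c\,(1-e^{-2s})\,k\qquad\text{whenever } M\ge11\ln k. \tag{7}$$

For fixed $s$ and $M$ the optimal gain is therefore

$$g=\frac{10M}{M+2}\lg k+O(1)\ \ \text{dB}. \tag{8}$$

One, two and three detectors give $G$ of order $k^{1/3}$, $k^{1/2}$ and $k^{3/5}$. By (5), no circuit exceeds linear order. By (6), a gain $G\ge\epsilon k$ requires $M+2\ge2\ln k/\ln(C/\epsilon)$. Together with (7), this shows that order $\ln k$ detectors are necessary and sufficient for linear gain.

The case $M=1$ is the apparatus of [5] with a laser in the empty port of the BS. For it we also obtain

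$$\liminf_{k\to\infty}\,k^{-1/3}G(k,1)\ge\frac{4^{1/3}}3\,(1-e^{-2s}). \tag{9}$$

This one change removes both the ceiling (4) and the restriction to weak inputs.

The exponent has a simple interpretation. The SMSV state is a Gaussian superposition of coherent states along a line [16], and a wider profile gives stronger squeezing. Subtraction multiplies the profile by $Q$. With $M$ roots one can cancel the terms of orders $2,\dots,M+1$ in its logarithm. The first surviving term scales as $\alpha^{M+2}/k^{M/2}$, so the squared width is of order $k^{M/(M+2)}$. Appendix B makes this construction rigorous. Appendix C shows that no other choice of displacements, counts or output quadrature gives a higher order.

## 4. Success probability and imperfect PNR detectors

A gain above that of [5] needs only a few photons. Take $\tanh s=5/9$, an input of 5.441 dB, where [5] finds no gain. Use $T=0.9$ and split the reflected light equally among four detectors. Displace the four beams by $3^{1/4}e^{i\pi(2j-1)/4}/6$, $j=1,\dots,4$, and accept one photon in each. The output is proportional to $(a^4+3)|1/2)$, and Appendix A gives

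$$V=\frac{81}{611},\qquad P=\frac{\sqrt{56}}9\cdot\frac{e^{-\sqrt3/9}}{6^8}\cdot\frac2{\sqrt3}\cdot\frac{611}{27}\approx1.07\cdot10^{-5}. \tag{10}$$

The output squeezing is 8.776 dB, a gain of 3.335 dB. For comparison, the optimal points of [5], at weaker inputs, give 2.551 dB with probability $1.3\cdot10^{-5}$ and 3.119 dB with probability $1.9\cdot10^{-17}$.

Now let all detectors have efficiency $\eta>0$. An inefficient detector is an ideal one preceded by a discarded mode, so all upper bounds remain valid.

For the lower bounds we move the loss to the output, as in [6]. The undetected light and the kept light together carry the fraction $T'=1-\eta(1-T)$ of the input. They can be viewed as the two outputs of a BS of transmittance $T/T'$ that acts after ideal heralding. After rescaling the displacements by $\eta^{-1/2}$,

$$V_\eta(T)=\frac T{T'}\,V_1(T')+1-\frac T{T'}. \tag{11}$$

Our lower bounds are obtained as $T\to1$, where the added noise vanishes. Hence (5)–(9) hold for every $\eta>0$. The price of low efficiency is a weaker tap and a lower success probability.

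## 5. Conclusion

Plain photon subtraction cannot add more than about 3.535 dB of squeezing. Displaced subtraction from a single SMSV state gives unbounded gain, of optimal order $k^{M/(M+2)}$ for $M$ detectors, and logarithmically many detectors reach the linear limit.

The theorem concerns gain, and we have not optimized the success probability. The constant $C$ from our proof is very large. For growing $M$ below $11\ln k$, the two sides of (6) differ by a further factor of order up to $M$. Sharp constants and circuits with several squeezed inputs remain open.

## Appendix A. Heralded states and their wave functions

Fix a measurement record. This fixes all feed-forward settings, and the displacements can be moved to the end of the circuit. If $T=0$ the output is coherent, so let $T>0$. After a phase rotation of the kept mode, the Bargmann function behind the interferometer is

$$(\cosh s)^{-1/2}\exp\Big[\tfrac\xi2\Big(z+\sum_j\nu_jz_j\Big)^2\Big],\qquad \sum_j|\nu_j|^2=\frac{1-T}T .$$

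On this function $a_j$ acts as $\nu_ja$. For a displacement $D(\beta)$ we have

$$\langle k|D(\beta)=e^{-|\beta|^2/2}\langle0|e^{-\bar\beta a}(a+\beta)^k/\sqrt{k!}.$$

The unnormalized output is therefore

$$\frac1{\sqrt{\cosh s}}\prod_j\frac{e^{-|\beta_j|^2/2}}{\sqrt{k_j!}}\,e^{-\bar\beta_j\nu_ja}(\nu_ja+\beta_j)^{k_j}\,|\xi), \tag{A1}$$

and its squared norm is the success probability. This has the form (3), with $r_j=-\beta_j/\nu_j$.

A discarded mode may be imagined to be heterodyned, which contributes a factor with $k_j=0$. Discarding modes, or accepting several records, thus produces mixtures of states (3). A variance of a mixture is at least the average variance of its components. It is therefore enough to prove the upper bounds for (3).

Comparing Bargmann functions gives $e^{\mu a}|\xi)\propto D(w)|\xi)$ when $w-\xi\bar w=\mu\xi$. This equation is always solvable, so

$$Q(a)e^{\mu a}|\xi)\propto D(w)\,Q(a+w)|\xi). \tag{A2}$$

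We may thus take $\mu=0$ in upper bounds. Conversely, the $\beta_j$ set the roots freely, and a displacement of the input sets $\mu$ freely. All these displacements can be moved in front of the $M$ detectors, up to an irrelevant shift of the output. They can then be supplied by coherent states in the $M$ unused ports.

Next put $\gamma=1/\xi-1$. We use the representation [16]

$$|\xi)\propto\int_{\mathbb R}e^{-\gamma\alpha^2/2}|\alpha\rangle\,d\alpha ,$$

where $\langle x|\alpha\rangle\propto e^{-x^2/4-i\alpha x}$ in the eigenbasis of $X$. The state (3) has the wave function

$$\psi(x)\propto e^{-x^2/4}\int Q(\alpha)e^{\mu\alpha-\gamma\alpha^2/2}e^{-i\alpha x}d\alpha. \tag{A3}$$

In particular, $|\xi)$ has variance $V_\xi=\gamma/(\gamma+2)\ge e^{-2s}$. The operator $a^j$ multiplies its wave function by $(-i)^j\gamma^{-j/2}He_j(x/\sqrt\gamma)$.

In the example of Section 4, $\gamma=1$ and $\nu_j=1/6$. With $y=\sqrt3\,x$, the multiplier of $a^4+3$ is $p(y)/9$, where $p=y^4-18y^2+54$. For standard normal $y$ one finds $\langle p^2\rangle=1833$ and $\langle y^2p^2\rangle=729$. Together with (A1) and $(\xi|\xi)=2/\sqrt3$, this gives (10).

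## Appendix B. Circuits that attain the gain

Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

Write the profile in (A3) as $f(\sqrt\gamma\,\alpha)$, where $f(t)=\tilde Q(t)e^{\tilde\mu t-t^2/2}$. The factor $e^{-x^2/4}$ decreases with $|x|$, so it can only lower $\langle x^2\rangle$. Plancherel's theorem then gives

$$V\le\gamma R[f],\qquad R[f]=\|f'\|^2/\|f\|^2,$$

with norms in $L^2(\mathbb R)$. Letting $T\to1$, we obtain

$$G(k,M)\ge\frac{1-e^{-2s}}{2R[f]} \tag{B1}$$

for every $\tilde\mu$ and every $\tilde Q$ of degree at most $k$ with at most $M$ distinct roots.

**Lower bound in (6).** Let $\kappa$ be the smallest non-negative zero of $He_{M+1}$. Let $q$ be the Taylor polynomial of degree $M$ of $e^{i\kappa t+t^2/2}$:

$$q(t)=\sum_{j=0}^Mc_jt^j,\qquad c_j=\frac{i^jHe_j(\kappa)}{j!}.$$

The coefficients satisfy $(j+1)c_{j+1}=i\kappa c_j+c_{j-1}$ and $c_{M+1}=0$. Hence $E(t)=q(t)e^{-i\kappa t-t^2/2}$ obeys

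$$E(0)=1,\qquad E'(t)=-c_Mt^{M+1}e^{-i\kappa t-t^2/2}. \tag{B2}$$

We claim that $|E|\le1$ on the real line. Between two zeros of $He_j$, $j\le M$, there is a zero of $He_{M+1}$ ([17], Theorem 3.3.3). This has two consequences. First, $\kappa\le1$. Second, for odd $M$, $\kappa$ lies below every positive zero of each odd $He_j$ with $j\le M$, so $c_j=i|c_j|$ for these $j$. For even $M$ we have $\kappa=0$ and all $c_j\ge0$. In both cases

$$\frac{d|E|^2}{dt}=-2e^{-t^2}\sum_{j\equiv M\ (\mathrm{mod}\ 2)}|c_Mc_j|\,t^{M+1+j}.$$

All the powers are odd, so $|E|$ is largest at $t=0$, as claimed. Also, the inequality $|He_M(x)|\le\sqrt{M!}\,e^{x^2/4}$ [18] gives $|c_M|\le e^{1/4}/\sqrt{M!}$.

Put $n=\lfloor k/M\rfloor$ and $L^2=n^{M/(M+2)}/2$. If $L\le1$, the claimed bound is below 1 and is trivial. Otherwise define

$$f(t)=E(bt)^n\varphi(t),\qquad\varphi(t)=e^{-t^2/2L^2},\qquad nb^2+L^{-2}=1. \tag{B3}$$

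This profile is admissible, with $\tilde Q=q(bt)^n$. By (B2) and $|E|\le1$,

$$\Big|\frac d{dt}E(bt)^n\Big|\le n|c_M|b^{M+2}|t|^{M+1},\qquad |E(bt)^n-1|\le\frac{n|c_M|\,|bt|^{M+2}}{M+2}.$$

Gaussian moments satisfy $\|t^j\varphi\|\le\sqrt{j!}\,L^j\|\varphi\|$. Since $b\le n^{-1/2}$,

$$\delta:=n|c_M|(bL)^{M+2}\sqrt{(M+1)!}\le e^{1/4}\sqrt{M+1}\;2^{-(M+2)/2}<\tfrac23 .$$

It follows that

$$\|f'\|\le\frac{(1+\delta)\|\varphi\|}L,\qquad\|f\|\ge\Big(1-\frac\delta{\sqrt{M+2}}\Big)\|\varphi\|.$$

So $R[f]<8/L^2$, and (B1) gives the lower bound in (6).

**Equation (9).** For $M=1$ we have $q=1+it$ and $n=k$. In (B3) take instead $L=lk^{1/6}$ with $l$ fixed, and put $t=k^{1/6}\tau$. By the bounds above and dominated convergence, $f$ and $df/d\tau$ converge in $L^2$ to $e^{-i\tau^3/3-\tau^2/2l^2}$ and its derivative.

Use $\tilde\mu$ to cancel the mean phase gradient. Then $k^{1/3}R[f]\to l^4/2+1/(2l^2)$. The minimum is $3\cdot2^{-5/3}$, at $l^6=1/2$, and (B1) gives (9).

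**Equation (7).** For $m\ge1$ define

$$e_m(z)=\sum_{j=0}^m\frac{z^j}{j!},\qquad h(z)=\frac{z^m}{m!\,e_m(z)},\qquad n=\Big\lceil \frac2{h(m/2)}\Big\rceil .$$

With $\tau=t^2/(nm)$ and $z=m\tau/2$, take

$$f(t)=(1-\tau)\,e_m(z)^ne^{-t^2/2}=(1-\tau)e^{-U(\tau)}. \tag{B4}$$

This uses $k_m=2mn+2$ photons and at most $2m+2$ detectors. We have $U(0)=0$ and $U'=mnh/2$. Since $h\le1$, it follows that $m\le U'(1)\le3m/2$. From $h'/h=m/z-e_{m-1}/e_m$ we get

$$\max(0,\,m/z-1)\le h'/h\le m/z .$$

For $\tau\le1$ this gives $U'\le\tfrac32m\tau^{m/2}$. Hence $U\le3$ and $(1-\tau)U'\le3$ there.

For $\tau\ge1$ it gives $0\le U''\le mU'$. Writing $U_1=U(\tau)-U(1)$, we find $U_1\ge m(\tau-1)$ and $U'\le m(\tfrac32+U_1)$. Hence $(\tau-1)U'\le U_1(\tfrac32+U_1)$.

These estimates show that $|df/d\tau|\le Ce^{-\tau/2}$ for all $\tau\ge0$, and that $f\ge e^{-3}/2$ for $\tau\le1/2$. Therefore

$$R[f]\le C/(nm)\le C/k_m .$$

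Markov's inequality for a Poisson variable gives $e^{m/2}/2\le e_m(m/2)\le e^{m/2}$. By Stirling's formula,

$$5\,m^{3/2}(2/\sqrt e)^m\le k_m\le C\,m^{3/2}(2/\sqrt e)^m .$$

Thus $2m+2\le11\ln k_m$, and the ratios $k_{m+1}/k_m$ are bounded. Choosing the largest $m$ with $k_m\le k$ proves (7). For $k<k_1$ it follows from $G(k,M)\ge1$.

## Appendix C. Upper bound on the gain

The bound in (6) increases with $k$ and $M$. We may therefore assume that $\psi\propto Q(a)|\xi)$ is normalized and that $Q$ has degree exactly $k\ge1$ and exactly $M$ distinct roots.

Rotate phase space so that the least noisy quadrature is $X_0=a+a^\dagger$, with mean $x_0$ and variance $V$. Now $\xi$ is complex, and $\Gamma=1+1/\xi$ satisfies

$$|\Gamma|\ge\coth s-1>e^{-2s}.$$

We identify states with entire functions, with norm $\|\psi\|^2=\int|\psi|^2d\lambda$ and $d\lambda=\pi^{-1}e^{-|z|^2}d^2z$.

**Step 1. An inequality for test functions.** Since $(a/\xi-a^\dagger)|\xi)=0$,

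$$(\Gamma a-X_0)\,Q(a)|\xi)=Q'(a)|\xi). \tag{C1}$$

Define

$$\Lambda(z)=\bar\Gamma z-x_0-\sum_j\frac{k_j}{z-\bar r_j},\qquad A(z)=\prod_j(z-\bar r_j),\qquad N=A\Lambda .$$

The polynomial $N$ has degree $M+1$ and no zero in common with $A$. Multiplying (C1) by $\prod_j(a-r_j)$ gives

$$N(a^\dagger)^\dagger\psi=A(a^\dagger)^\dagger(X_0-x_0)\psi .$$

Let $h$ be an entire function of finite norm such that $h/N$ is entire. Take the scalar product of the last identity with $h/N$. The Cauchy–Schwarz inequality gives

$$|\langle h|\psi\rangle|\le\sqrt V\,\|h/\Lambda\|. \tag{C2}$$

**Step 2. The state has weight near the set where $\Lambda$ is small.** Put

$$\varepsilon=8\sqrt V,\qquad\rho=\sqrt{2(M+1)},\qquad\Omega=\{z:|\Lambda(z)|<\varepsilon\}.$$

Let $\Omega^+$ be the $(\rho+1)$-neighborhood of $\Omega$, and let $p=\int_{\Omega^+}|\psi|^2d\lambda$. We show that $p>1/4$.

We use Hörmander's theorem ([19], Theorem 2.2.1′) in the following form. If $\phi-|z|^2/2$ is subharmonic on $\mathbb C$ and $\int|v|^2e^{-\phi}d^2z<\infty$, then $\partial u/\partial\bar z=v$ has a solution with

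$$\int|u|^2e^{-\phi}d^2z\le2\int|v|^2e^{-\phi}d^2z .$$

The use of a singular weight together with a disc average follows [20].

The function $\Phi=\ln(|N|^2+\varepsilon^2|A|^2)$ is smooth and subharmonic, and $\int\nabla^2\Phi\,d^2z=4\pi(M+1)$. Its average $\Phi_\rho$ over discs of radius $\rho$ therefore satisfies $\Phi_\rho\ge\Phi$ and $\nabla^2\Phi_\rho\le2$. So Hörmander's theorem applies to

$$\phi=|z|^2-\ln W,\qquad W=e^{\Phi_\rho}/|N|^2\ge1+\varepsilon^2/|\Lambda|^2 .$$

Suppose $z$ is at distance at least $\rho$ from $\Omega$. On the disc of radius $\rho$ around $z$, $N$ has no zeros and $\Phi\le\ln(2|N|^2)$. The mean value property of $\ln|N|^2$ then gives $W(z)\le2$.

Let $\chi$ equal 1 within distance $\rho$ of $\Omega$, equal 0 outside $\Omega^+$, and be linear in the distance in between. Then $|\partial\chi/\partial\bar z|\le1/2$. Solving $\partial u/\partial\bar z=\psi\,\partial\chi/\partial\bar z$, we obtain

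$$\int|u|^2W\,d\lambda\le p,\qquad\text{so}\qquad\|u\|\le\sqrt p,\qquad\|u/\Lambda\|\le\sqrt p/\varepsilon .$$

The function $h=(1-\chi)\psi+u$ is entire and has finite norm. It equals $u$ near each zero of $N$, so integrability against $W$ forces $h/N$ to be entire. Inequality (C2) now gives

$$1-p-\sqrt p\le(1+\sqrt p)/8 .$$

This is false for $p\le1/4$. Hence $p>1/4$.

**Step 3. A squeezed state is spread out.** Let $F$ be the wave function of $\psi$ in the quadrature conjugate to $X_0$, with the linear phase due to $x_0$ removed. Then $\|F'\|=\sqrt V/2$, so

$$\sup|F|^2\le\|F\|\,\|F'\|=\sqrt V/2 .$$

The measure $|\psi|^2d\lambda$ is the reflected Husimi distribution. Under it, $2\,\mathrm{Im}\,z$ is distributed, up to sign, as that quadrature plus independent Gaussian noise. So $\mathrm{Im}\,z$ has density at most $\sqrt V$. By Step 2,

$$\text{the projection of }\Omega^+\text{ on the imaginary axis has length}>\frac1{4\sqrt V}. \tag{C3}$$

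**Step 4. The function $\Lambda$ is small only on a small set.** Put $\ell=e^s\sqrt k$ and write $\Lambda(\ell\zeta)=e^{-s}\sqrt k\,\sigma(\zeta)$. Then

$$\sigma(\zeta)=\Gamma'\zeta+c'-\sum_{j=1}^M\frac{k_j/k}{\zeta-\zeta_j}=\Gamma'\,\frac{\prod_{i=1}^{M+1}(\zeta-\omega_i)}{\prod_{j=1}^M(\zeta-\zeta_j)},\qquad|\Gamma'|\ge1 .$$

Fix $\zeta$ and choose $w$ uniformly in the disc of radius 6 around it. For any point $w_0$, the mean of $1/|w-w_0|$ is at most $1/3$. Each of the three events

$$|\Gamma'w+c'|<3,\qquad\sum_j\frac{k_j/k}{|w-\zeta_j|}>\frac43,\qquad\sum_j\frac6{|w-\zeta_j|}>8M$$

therefore has probability at most $1/4$. The first bound follows by comparing areas, and the other two by Markov's inequality. Choose $w$ outside all three events, so that $|\sigma(w)|\ge1$.

Put $d_i=|\zeta-\omega_i|$. Comparing the product forms of $\sigma(\zeta)$ and $\sigma(w)$ gives

$$|\sigma(\zeta)|\ge\prod_i\frac{d_i}{d_i+6}\ \prod_j\Big(1+\frac6{|w-\zeta_j|}\Big)^{-1}\ge e^{-8M}\prod_i\frac{d_i}{d_i+6}. \tag{C4}$$

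We now use Cartan's covering argument [21]. Let $n=M+1$ and $0<H\le1$. Consider all closed discs of radius $iH/n$ that contain at least $i$ of the zeros $\omega$, counted with multiplicity, for $i=1,\dots,n$. Select disjoint ones greedily, largest first, and double their radii. This gives at most $n$ discs whose radii sum to at most $2H$. They contain the center of every disc considered.

Outside these discs the $i$-th nearest zero is farther than $iH/n$. Using (C4) and $n!\ge(n/e)^n$, we obtain there

$$|\sigma(\zeta)|\ge e^{-8M}\Big(\frac H{12e}\Big)^{M+1}\ge\Big(\frac H{C_0}\Big)^{M+1},\qquad C_0=12e^9. \tag{C5}$$

**Step 5. Conclusion.** Choose

$$H=\frac1{32\,\ell\sqrt V}=\frac{\sqrt{G/k}}{32}.$$

By (5), $G\le2k$, so $H\le1$. There are two cases.

If some point of $\Omega/\ell$ lies outside the discs, then (C5) gives $(H/C_0)^{M+1}<8/\sqrt{kG}$. Rearranging,

$$G<(32C_0)^2\,k^{M/(M+2)}.$$

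Otherwise the discs cover $\Omega/\ell$, and (C3) gives

$$\frac1{4\sqrt V}<4H\ell+2(M+1)(\rho+1)=\frac1{8\sqrt V}+2(M+1)(\rho+1).$$

Hence $G<1/V\le CM^3$. If $M\le\ln k$, then $M^3\le Ck^{1/3}\le Ck^{M/(M+2)}$. If $M>\ln k$, then $G\le2k\le2e^2k^{M/(M+2)}$. This completes the proof of (6).

## Appendix D. The two limiting cases

**Equation (4).** The case $k=0$ is trivial, so let $k\ge1$. The state $a^k|\xi)$ has definite parity and non-negative Fock amplitudes, so $X$ is its least noisy quadrature. By (A3), $y=x/\sqrt{V_\xi}$ has density proportional to $He_k(\sqrt p\,y)^2e^{-y^2/2}$, where now $p=\xi/(1+\xi)$.

Let $I(p)$ be the standard normal average of $He_k(\sqrt p\,y)^2$. Rescaling the integral shows that $V/V_\xi=1+2pI'/I$. The multiplication formula for Hermite polynomials and their orthogonality give

$$I\propto(1+\xi)^{-k}F(\xi),\qquad F(\xi)=\sum_{\substack{0\le l\le k\\ l\equiv k\ (\mathrm{mod}\ 2)}}\frac{(2\xi)^l}{l!\,[((k-l)/2)!]^2}.$$

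Put $u=\xi F'/F$ and $b=\xi(k-u)\ge0$. Successive coefficients of $F$ have ratio $(k-l)^2/[(l+1)(l+2)]$. These facts yield

$$V/V_\xi=1-2(b-u),\qquad(1-\xi^2)\,\xi u'=u-u^2+b^2. \tag{D1}$$

We compare $u$ with $h(b)=b\tanh b$, which satisfies $bh_b=h-h^2+b^2$. The difference $u-h(b)$ is positive for small $\xi$. It tends to 1 for odd $k$, and it equals $\tfrac23k^2(2k+1)\xi^4+O(\xi^6)$ for even $k$.

At a first zero of the difference we would have $b>0$ and

$$\xi u'=\frac{bh_b}{1-\xi^2}>bh_b,\qquad\xi b'=b-\xi^2u'<b .$$

The difference would be increasing there, which is impossible. So $u>b\tanh b$ throughout, and

$$V/V_\xi>1-2\max_{b\ge0}\,b(1-\tanh b)=1-2W_0(1/e).$$

Since $V_\xi\ge e^{-2s}$, this proves (4).

For sharpness, fix $T$ and take $\xi=b_0/k$ with even $k\to\infty$, so that $s\to0$. Then $F(\xi)/F(0)\to\cosh b_0$ and $u\to b_0\tanh b_0$. Choosing the maximizing $b_0$ gives the limit in (4).

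**Equation (5).** In any quadrature, the wave function of $Q(a)|\xi)$ is a polynomial of degree at most $k$ times a Gaussian of variance at least $e^{-2s}$. For the quadrature $X$ every such polynomial occurs, and $V_\xi\to e^{-2s}$ as $T\to1$. So $1/G(k,k)$ is the infimum of $\|(y-y_0)\Pi\|^2/\|\Pi\|^2$ over real $y_0$ and polynomials $\Pi$ of degree at most $k$. The norm here has the standard normal weight.

Let $n=k+2$, and let $J$ be the $n\times n$ matrix of multiplication by $y$ in the orthonormal Hermite basis. Add a real number $\tau$ to its last diagonal entry to obtain $J_\tau$. Then $y\Pi=J_\tau\Pi$ for every $\tau$.

The eigenvalues of $J_\tau$ solve $He_n(y)/He_{n-1}(y)=\tau$. The Hermite recurrences give

$$\frac{dy}{d\tau}=\frac1{n-\tau y+\tau^2}>0 .$$

The derivative of each gap between adjacent eigenvalues thus has the sign of $\tau$. Every gap is therefore at least $\Delta_n$.

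As $\tau$ varies, the eigenvalues sweep the intervals into which the zeros of $He_{n-1}$ divide the line. Their adjacent midpoints therefore cover all but finitely many real $y_0$. For such $y_0$, and then for all $y_0$ by continuity,

$$\|(y-y_0)\Pi\|\ge\tfrac12\Delta_n\|\Pi\| .$$

For equality, take $\tau=0$ and let $y_0$ be the midpoint of the smallest gap. Combine the two adjacent eigenvectors so that the last component vanishes.

Finally, $v=He_n(y)e^{-y^2/4}$ solves $v''+(n+\tfrac12-y^2/4)v=0$. Sturm comparison gives $\Delta_n>\pi/\sqrt{n+1/2}$, which is the inequality in (5).
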